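# Degree-uniform unfitted finite elements for the Darcy problem: the sharp trade-off between stability and accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghost penalties and cell aggregation make unfitted finite elements robust with respect to small cut cells, but their stability constants grow exponentially with the polynomial degree $k$. We remove this growth and determine what its removal costs. For the Darcy problem with mixed boundary conditions on a Lipschitz domain, we construct an $H(\mathrm{div})$-conforming, pointwise conservative method whose matrices are spectrally equivalent to those of a fitted method, uniformly in the mesh size $h$, the degree and the cut. It converges at the optimal rate $(h/k)^s$ for solutions of Sobolev regularity $s$, and like $\exp(-ck^{1/3})$ for analytic solutions. We prove that the exponent $1/3$ cannot be improved by any uniformly stable method. More generally, the smallest error compatible with a stability constant $M$ is $\exp(-\Theta((k\log^2M)^{1/3}))$. The lower and upper bounds match for all $M$ from a constant up to $e^{ck}$ on domains with a flat supporting face. On general domains they match for $M\ge k$, and up to a logarithmic factor in the exponent otherwise.

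## 1. Introduction

An unfitted finite element method solves a problem on a domain $\Omega$ with spaces defined on a larger union of cells $\Omega_h$. Some cells meet $\Omega$ in a very small set, so a stabilisation $s_h$ is added to obtain

$$
\kappa^{-1}\|v\|_{\Omega_h}\lesssim\big(\|v\|_\Omega^2+s_h(v,v)\big)^{1/2}\lesssim\|v\|_{\Omega_h}\tag{1.1}
$$

for discrete $v$, or the analogous bounds in $H^1$. Ghost penalties [9] and cell aggregation [3,5] give a constant $\kappa$ that is independent of $h$ and of the cut; see the review [26]. Both extrapolate polynomials of the full degree $k$. As a result, $\kappa$ grows exponentially with $k$ (Remark 6.3).

For the Darcy problem, stabilisations that preserve the divergence constraint were introduced in [16], and the constraint was extended to the active mesh in [20]. Badia et al. [1] treated flux boundary conditions, under an abstract hypothesis of the form (1.1). Ghost penalties for differential forms are analysed in [15]. These works keep the degree fixed.

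Several approaches address high degrees. The discrete extension of [4] improves the conditioning of aggregation. The degree-explicit estimates of [11] contain a factor that is exponential in $k$ and is controlled by refining the mesh near the interface. The finite cell method [13] uses a small fictitious material parameter, which also limits the accuracy. See also the one-sided degree-explicit stability analysis [10] and the multigrid preconditioners of [2]. To our knowledge, it has remained open whether an unfitted method can be uniformly stable in $k$ on a fixed grid and still converge at optimal rates, and what the best possible accuracy is for a given stability constant.

We answer both questions.

1. We construct a conservative method satisfying (1.1) with $\kappa$ independent of $h$, $k$ and the cut (Theorem 4.1). Its error is $O((h/k)^s)$ for $0\le s\le k+1$, with no loss in $k$ (Theorem 5.2). An $H^1$-conforming method with the same properties is part of the construction.
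2. For every $1\le A\le k$, a version of the method has $\kappa=e^{2A}$ and error $O(\kappa\exp(-c(kA^2)^{1/3}))$ for analytic solutions (Theorem 5.3).
3. No method, linear or not, improves on this relation between stability and accuracy (Theorem 6.1 and Corollary 6.2).

The stabilisation penalises $v-Ev$, as in [3], but $E$ is now an extension operator on function spaces that commutes with the divergence. The idea of computing a smooth extension of the solution also appears in fictitious domain methods [6,24]. Our operator is a variant of Stein's [29]. Extensions of differential forms are constructed in [17,21], and averaged pull-backs are used in [12]. The new points are the degree-uniform formulation, a kernel that attains the optimal bounds for analytic functions, and the lower bound. The latter is in the spirit of the impossibility theorem for equispaced samples [25], although the mechanism and the exponent differ.

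Three limitations should be stated. All integrals are assumed to be exact, and we report no computations. Compactly supported kernels give a sparse stabilisation of any prescribed finite order, whereas the kernel of infinite order gives rapidly decaying couplings beyond neighbouring cells. Finally, the lower bound concerns stability in the norm of the active mesh, and does not exclude good conditioning in a geometry-dependent basis.

**Outline of the paper.** Section 2 describes the geometry and Section 3 the method. Stability and error estimates are proved in Sections 4 and 5, under abstract assumptions on the extension. Section 6 contains the lower bound. Section 7 constructs extensions that satisfy the assumptions, and Section 8 concludes.

## 2. Geometrical discretisation

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain with boundary $\Gamma$ and outward normal $n$. Consider a Cartesian grid of cubes of side $h$, in any position. A cell is *active* if its interior meets $\Omega$. The active domain $\Omega_h$ is the interior of the union of the closed active cells.

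Section 7 specifies a bounded open neighbourhood $U$ of $\overline\Omega$ that depends only on $\Omega$. We fix $\chi\in C_c^\infty(U)$ and $h_0\le1$ such that $\chi=1$ on $\Omega_h$ for all $h\le h_0$. We assume $h\le h_0$ throughout. The threshold $h_0$ does not depend on the degree.

We write $(\cdot,\cdot)_D$ and $\|\cdot\|_D$ for the $L^2(D)$ product and norm. For $r>0$, let

$$
\Omega^r=\{z\in\mathbb C^d:\operatorname{dist}(z,\Omega)<r\},\qquad \|w\|_{\infty,r}=\sup_{\Omega^r}|w|.
$$

The second notation is used only for functions holomorphic in $\Omega^r$.

Constants may depend on $\Omega$, on the partition of $\Gamma$, on Sobolev indices and on $r$. They never depend on $k$ or on the parameter $A$. Except in Section 6, they do not depend on $h$ or on the position of the grid.

## 3. Problem formulation and preliminaries

Let $\Gamma_p\subset\Gamma$ be closed and $\Gamma_u=\Gamma\setminus\Gamma_p$. We assume that the surface measure of $\Gamma_p\cap B(x,\varrho)$ is $\gtrsim\varrho^{d-1}$ for $x\in\Gamma_p$ and $\varrho\le1$. Either part may be empty. With unit permeability, the Darcy problem is

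$$
u+\nabla p=f,\quad \operatorname{div}u=g\ \text{ in }\Omega,\qquad u\cdot n=u_\Gamma\ \text{ on }\Gamma_u,\qquad p=p_\Gamma\ \text{ on }\Gamma_p .
$$

Let $H^1_{\Gamma_p}$ consist of the functions in $H^1(\Omega)$ that vanish on $\Gamma_p$. We take $f,g\in L^2$, $p_\Gamma$ the trace of an $H^1$ function, and $u_\Gamma$ a bounded functional on the traces of $H^1_{\Gamma_p}$. Then $u=f-\nabla p\in H(\mathrm{div},\Omega)$, where $p=p_\Gamma$ on $\Gamma_p$ and

$$
(\nabla p,\nabla w)_\Omega=(f,\nabla w)_\Omega+(g,w)_\Omega-\langle u_\Gamma,w\rangle\qquad\forall w\in H^1_{\Gamma_p}.\tag{3.1}
$$

If $\Gamma_p=\emptyset$, the data are assumed compatible and $p$ has zero mean.

If $\Gamma_p\ne\emptyset$, the trace operator from $H^1$ onto its range on $\Gamma_p$ has a bounded linear right inverse, given by Whitney's formula with surface averages [19, Ch. VII]. Let $L:H^1(\Omega)\to H^1(\Omega)$ be the trace followed by this right inverse. If $\Gamma_p=\emptyset$, let $Lw$ be the mean of $w$ over $\Omega$.

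In both cases $Z=I-L$ is bounded and maps into $H^1_{\Gamma_p}$. The Poincaré inequality gives $\|Zw\|_{H^1(\Omega)}\lesssim\|\nabla Zw\|_\Omega$. The function $p_L=Lp$ is known from the data.

### 3.1. Discrete spaces

Let $k\ge1$ and $t=h/k$. On $\Omega_h$, we use the Raviart–Thomas space $V_h$ of index $k$, the discontinuous space $Q_h$ of degree $k$ in each variable, and the continuous space $W_h$ of degree $k+1$ in each variable. We write $|w|_j=\max_{|\alpha|=j}\|\partial^\alpha w\|_{\Omega_h}$.

**Lemma 3.1.** *Let $\Pi_h^0$ be the $L^2(\Omega_h)$-projection onto $Q_h$. There are interpolants $\Pi_h$ into $V_h$ and $I_h$ into $W_h$ such that $\operatorname{div}\Pi_hv=\Pi_h^0\operatorname{div}v$ and, for $1\le j\le k+1$,*

$$
\|v-\Pi_hv\|_{\Omega_h}\lesssim t^j|v|_j,\qquad \|q-\Pi_h^0q\|_{\Omega_h}\lesssim t^j|q|_j,\tag{3.2}
$$

$$
\|q-I_hq\|_{H^1(\Omega_h)}\lesssim\sum_{i=j}^{j+d-1}t^i\big(|q|_i+|q|_{i+1}\big).\tag{3.3}
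$$

*The constants depend only on $d$.*

*Proof.* On an interval of length $h$, let $\pi$ be the $L^2$-projection onto polynomials of degree $k$. The Legendre estimate [28, Thm. 3.11] gives, for $0\le j\le k+1$,

$$
\|w-\pi w\|^2\le\Big(\frac h2\Big)^{2j}\frac{(k+1-j)!}{(k+1+j)!}\|w^{(j)}\|^2\le t^{2j}\|w^{(j)}\|^2 .
$$

Define $\sigma w$ by $(\sigma w)'=\pi w'$ and interpolation at one endpoint. It then interpolates at both. Integration by parts and the case $j=1$ give $\|w-\sigma w\|\le t\|w'-\pi w'\|$. Hence $\|w-\sigma w\|\le t^j\|w^{(j)}\|$ for $1\le j\le k+1$, and $\|\sigma w\|\le\|w\|+t\|w'\|$.

Let subscripts denote the variable on which these operators act. Set $I_h=\prod_i\sigma_i$ and $(\Pi_hv)_i=(\prod_{l\ne i}\pi_l)\sigma_iv_i$. Conformity follows from endpoint interpolation, and commutation from $\partial_i\sigma_i=\pi_i\partial_i$. Now use

$$
I-B_1\cdots B_d=\sum_l B_1\cdots B_{l-1}(I-B_l).
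$$

For (3.2), all factors in front of $I-B_l$ are contractions. For (3.3), apply the identity to $q$ and to each $\partial_iq$. Each factor $\sigma$ in front of $I-B_l$ costs at most one further derivative, weighted by $t$. ∎

### 3.2. Discrete formulation

We use three extension operators, $E_p$, $E_u$ and $E_g$, for the pressure, the flux and the source. The symbol $E$ denotes any of them.

**Assumption 3.2.** The linear operators $E:L^2(\Omega)\to L^2(U)$ satisfy $Ew=w$ in $\Omega$. There are $\kappa\ge1$ and $m\in\{2,3,\dots,\infty\}$ such that

$$
\|Ew\|_{H^j(U)}\le C_j\,\kappa\,\|w\|_{H^j(\Omega)}\qquad\text{for all integers }0\le j\le m,\tag{3.4}
$$

$$
\operatorname{div}E_uv=E_g\operatorname{div}v\quad\text{in }U\qquad\text{for all }v\in H(\mathrm{div},\Omega).\tag{3.5}
$$

The next assumption is needed only for analytic solutions.

**Assumption 3.3.** Let $1\le A\le k$ and $N=(kA^2)^{1/3}$. Assumption 3.2 holds with $\kappa=e^{2A}$ and $m=\infty$. Moreover, if $\|w\|_{\infty,r}<\infty$, then $Ew\in C^\infty(U)$ and, with $C=C(r)$,

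$$
\sup_U|\partial^\alpha Ew|\le C^{j+1}\kappa\,j!\,(k/N)^j\,\|w\|_{\infty,r},\qquad |\alpha|=j\le N.\tag{3.6}
$$

Both assumptions are verified in Theorem 7.4. The choice $A=1$ gives $\kappa=e^2$ for every $k$.

With $E$ acting on restrictions to $\Omega$, define

$$
\begin{aligned}
a_h(v,w)&=(v,w)_\Omega+\kappa^{-2}(v-E_uv,\,w-E_uw)_{\Omega_h},\\
c_h(P,Q)&=(\nabla ZP,\nabla ZQ)_\Omega+(LP,LQ)_{H^1(\Omega)}+\kappa^{-2}(P-E_pP,\,Q-E_pQ)_{H^1(\Omega_h)}.
\end{aligned}
$$

The discrete pressure $P_h\in W_h$ solves, for all $Q\in W_h$,

$$
c_h(P_h,Q)=(f-\nabla p_L,\nabla ZQ)_\Omega+(g,ZQ)_\Omega-\langle u_\Gamma,ZQ\rangle+(p_L,LQ)_{H^1(\Omega)}.\tag{3.7}
$$

Mapping test functions to conforming ones, as $Z$ does here, is an idea used in [30]. It removes the need for a degree-dependent Nitsche parameter, at the price of couplings along $\Gamma_p$.

Set $\tilde p_h=p_L+ZP_h$. The flux $u_h\in V_h$ and a multiplier $r_h\in Q_h$ solve

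$$
\begin{aligned}
a_h(u_h,v)-(\operatorname{div}v,r_h)_{\Omega_h}&=(f,v)_\Omega-\langle v\cdot n,\tilde p_h\rangle_\Gamma&&\forall v\in V_h,\\
(\operatorname{div}u_h,q)_{\Omega_h}&=(E_gg,q)_{\Omega_h}&&\forall q\in Q_h.
\end{aligned}\tag{3.8}
$$

The flux condition enters through $\tilde p_h$. If $\Gamma_u=\emptyset$, then $\tilde p_h=p_\Gamma$ on $\Gamma$, and (3.8) is independent of (3.7).

**Lemma 3.4 (Mass conservation).** *The identity $\operatorname{div}u_h=\Pi_h^0E_gg$ holds pointwise in $\Omega_h$. In particular, $u_h$ is divergence-free if $g=0$, and $\operatorname{div}u_h$ is the $L^2$-projection of $g$ on each cell contained in $\Omega$.*

*Proof.* Use $\operatorname{div}V_h\subset Q_h$ in the second equation of (3.8). ∎

## 4. Stability analysis

**Theorem 4.1 (Degree-uniform stability).** *Under Assumption 3.2, all $v\in L^2(\Omega_h)^d$ and $Q\in H^1(\Omega_h)$ satisfy*

$$
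\|v\|_\Omega^2+\kappa^{-2}\|v\|_{\Omega_h}^2\lesssim a_h(v,v)\lesssim\|v\|_{\Omega_h}^2,\tag{4.1}
$$

$$
\|Q\|_{H^1(\Omega)}^2+\kappa^{-2}\|Q\|_{H^1(\Omega_h)}^2\lesssim c_h(Q,Q)\lesssim\|Q\|_{H^1(\Omega_h)}^2.\tag{4.2}
$$

*Problems (3.7) and (3.8) are uniquely solvable. Their operators have condition number $\lesssim\kappa^2$ in the norms of $H^1(\Omega_h)$ and $H(\mathrm{div},\Omega_h)\times L^2(\Omega_h)$, respectively.*

*Proof.* By (3.4),

$$
\|v\|_{\Omega_h}\le\|v-E_uv\|_{\Omega_h}+C\kappa\|v\|_\Omega,\qquad \|v-E_uv\|_{\Omega_h}\lesssim\kappa\|v\|_{\Omega_h}.
$$

This proves (4.1). The same argument proves (4.2), since

$$
\|\nabla ZQ\|_\Omega+\|LQ\|_{H^1(\Omega)}\simeq\|Q\|_{H^1(\Omega)}.
$$

Given $q\in Q_h$, extend it by zero and let $v$ be the gradient of its Newtonian potential. Then $\operatorname{div}v=q$ and $\|v\|_{H^1(U)}\lesssim\|q\|_{\Omega_h}$. Lemma 3.1 gives $\operatorname{div}\Pi_hv=q$ and $\|\Pi_hv\|_{\Omega_h}\lesssim\|q\|_{\Omega_h}$. The divergence therefore satisfies a uniform inf-sup condition. On its kernel, $a_h$ is coercive with constant $\gtrsim\kappa^{-2}$. Brezzi's theorem [7] completes the proof. ∎

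**Remark 4.2.** The bounds (4.1) and (4.2) hold on the full function spaces. They therefore apply equally to simplicial or graded meshes, variable degrees and splines. Any preconditioner for the fitted problem on $\Omega_h$ can be used, with a loss of at most $C\kappa^2$. The same holds after adding an augmented Lagrangian term $\tau(\operatorname{div}v,\operatorname{div}w)_{\Omega_h}$, uniformly in $\tau\ge0$.

## 5. A priori error analysis

The stabilisation vanishes on $E_uu$ and $E_pp$, so there is no consistency error.

**Lemma 5.1 (Quasi-optimality).** *Under Assumption 3.2, and with constants independent of $\kappa$,*

$$
\|p-P_h\|_{H^1(\Omega)}\lesssim\inf_{Q\in W_h}\|E_pp-Q\|_{H^1(\Omega_h)},
$$

$$
\|u-u_h\|_\Omega\lesssim\inf_{\substack{w\in V_h\\ \operatorname{div}w=\Pi_h^0E_gg}}\|E_uu-w\|_{\Omega_h}+\|p-P_h\|_{H^1(\Omega)}.
$$

*The last term is absent if $\Gamma_u=\emptyset$.*

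*Proof.* We have $Lp=p_L$ and $Zp=p-p_L$. By (3.1), equation (3.7) holds with $E_pp$ in place of $P_h$. Thus $P_h$ is the $c_h$-orthogonal projection of $E_pp$, and (4.2) gives the first bound.

Let $w$ be admissible and put $v=u_h-w$, so that $\operatorname{div}v=0$. Since $p-\tilde p_h=Z(p-P_h)$, equation (3.8) gives

$$
a_h(u_h,v)=(f-\nabla\tilde p_h,v)_\Omega=a_h(E_uu,v)+(\nabla Z(p-P_h),v)_\Omega .
$$

If $\Gamma_u=\emptyset$, then $Z(p-P_h)\in H_0^1(\Omega)$ and the last term vanishes. Subtract $a_h(w,v)$, then use (4.1) and the triangle inequality. ∎

**Theorem 5.2 (Optimal $hp$ estimates).** *Under Assumption 3.2, for real $0\le s\le\min\{k+1,m-1\}$,*

$$
\|u-u_h\|_\Omega+\|p-P_h\|_{H^1(\Omega)}\lesssim\kappa\Big(\frac hk\Big)^s\big(\|u\|_{H^s(\Omega)}+\|g\|_\Omega+\|p\|_{H^{s+1}(\Omega)}\big),
$$

$$
\|\operatorname{div}(u-u_h)\|_\Omega\lesssim\kappa\Big(\frac hk\Big)^s\|g\|_{H^s(\Omega)}.
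$$

*If $\Gamma_u=\emptyset$, the bound for $\|u-u_h\|_\Omega$ holds without the norm of $p$.*

*Proof.* By interpolation, $\chi E$ maps $H^s(\Omega)$ into $H^s(\mathbb R^d)$ with norm $\lesssim\kappa$ for real $0\le s\le m$. Let $J$ denote convolution with $t^{-d}\eta(\cdot/t)$, where $\eta$ is a Schwartz function whose Fourier transform equals one near the origin.

*Pressure.* Put $\tilde p=\chi E_pp$ and $Q=I_hJ\tilde p$. For integers $i\ge s$,

$$
\|\tilde p-J\tilde p\|_{H^1}+t^i\|J\tilde p\|_{H^{i+1}}\lesssim t^s\|\tilde p\|_{H^{s+1}}.
$$

Apply (3.3) with $j=\max\{1,\lceil s\rceil\}$.

*Flux, $s\ge1$.* The field $w=\Pi_hE_uu$ is admissible by (3.5). Use (3.2) and interpolate between consecutive integers.

*Flux, $s<1$.* Put $\tilde u=\chi E_uu$. By (3.5), $\|\operatorname{div}\tilde u\|_{\mathbb R^d}\lesssim\kappa(\|u\|_\Omega+\|g\|_\Omega)$. This divergence has zero mean. On a ball containing $U$, there is therefore $u_1\in H_0^1$ with

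$$
\operatorname{div}u_1=\operatorname{div}\tilde u,\qquad \|u_1\|_{H^1}\lesssim\|\operatorname{div}\tilde u\|_{\mathbb R^d}.
$$

The field $u_0=\tilde u-u_1$ is divergence-free, so $w=\Pi_h(Ju_0+u_1)$ is admissible. By (3.2),

$$
\|\tilde u-w\|_{\Omega_h}\lesssim\|u_0-Ju_0\|_{\mathbb R^d}+t\|Ju_0\|_{H^1}+t\|u_1\|_{H^1}\lesssim t^s\big(\|u_0\|_{H^s}+\|u_1\|_{H^1}\big).
$$

Lemma 5.1 now gives the first estimate. The divergence estimate follows from Lemma 3.4, (3.2) and interpolation. ∎

**Theorem 5.3 (Analytic solutions).** *Under Assumption 3.3, for each $r>0$ there are $C,c>0$ such that*

$$
\|u-u_h\|_\Omega+\|p-P_h\|_{H^1(\Omega)}\le C\exp\!\big(2A-c\,(kA^2)^{1/3}\big)\big(\|u\|_{\infty,r}+\|p\|_{\infty,r}\big).
$$

*Proof.* Normalise the last factor to one. Take $w=\Pi_hE_uu$ and $Q=I_hE_pp$ in Lemma 5.1. Note that $t\le1/k$ and $1\le k/N\le N^2$. For $1\le j\le N-d$, Lemma 3.1 and (3.6) bound the error by a constant times

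$$
\kappa\sum_{i=j}^{j+d-1}k^{-i}C^{i+2}(i+1)!\Big(\frac kN\Big)^{i+1}\lesssim\kappa N^2\sum_{i=j}^{j+d-1}\Big(\frac{C'i}{N}\Big)^i .
$$

Choose $j=\lfloor c'N\rfloor$, with $c'$ so small that $C'(j+d)/N\le e^{-1}$ for large $N$. The right-hand side is then $\lesssim\kappa e^{-cN}$. Bounded values of $N$ are covered by Theorem 5.2 with $s=0$. ∎

## 6. A lower bound for all methods

In this section the grid and $r>0$ are fixed, and constants may depend on them. We assume that $\Omega$ has a supporting hyperplane at some $x_*\in\Gamma$ that lies in the interior of a cell $K$. This only excludes grids whose skeleton contains every point where $\Gamma$ touches the boundary of the convex hull of $\Omega$. We speak of the *flat case* if $\Gamma$ coincides with that hyperplane near $x_*$.

For a divergence-free polynomial field $u$, consider the Darcy problem with solution $(u,0)$. Its data are $f=u$, $g=0$, $p_\Gamma=0$ and $u_\Gamma=u\cdot n$. A *method* is any rule that assigns some $u_h\in V_h$ to such data. It has stability constant $M$ and accuracy $\varepsilon$ if, for all these problems,

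$$
\|u_h\|_{\Omega_h}\le M\|u\|_\Omega,\qquad \|u-u_h\|_\Omega\le\varepsilon\|u\|_{\infty,r}.\tag{6.1}
$$

For example, with pressure boundary conditions, a mixed method whose mass form satisfies (1.1) has $M\lesssim\kappa$. This follows by testing with $u_h$.

**Theorem 6.1 (Lower bound).** *If (6.1) holds with $M\ge2$, then*

$$
\min\{k,\log(1/\varepsilon)\}\le C\big(k\log^2(Mk)\big)^{1/3}.
$$

*In the flat case, $\log(Mk)$ can be replaced by $\log M$.*

*Proof.* Put $\Lambda=\min\{k,\log(1/\varepsilon)\}$. Then (6.1) holds with $e^{-\Lambda}$ in place of $\varepsilon$. Both claims are immediate if $\log M>k$. They are also immediate if $\log M\le k$ and $\Lambda\le C_1\log(Mk)$, for any fixed $C_1$. We may thus assume $\Lambda\ge C_1\log(Mk)$, with $C_1$ large. Let $\ell=\lfloor c_1\Lambda\rfloor\ge1$, with $c_1\le1$ small.

*Step 1: a test solution.* Let $e$ be the outward unit normal of the supporting hyperplane, and let $e'\perp e$ be a unit vector. The function $\xi(x)=(x-x_*)\cdot e/\operatorname{diam}\Omega$ maps $\Omega$ into $[-1,0]$. Define a polynomial $T$ of degree $\ell-1$ by

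$$
T(-\sin^2\phi)=\Big(\frac{\sin\ell\phi}{\ell\sin\phi}\Big)^2,\qquad\text{equivalently}\qquad T(\sinh^2\phi)=\Big(\frac{\sinh\ell\phi}{\ell\sinh\phi}\Big)^2 .
$$

On $[-1,0]$ we have $0\le T(\xi)\le\min\{1,(\ell^2|\xi|)^{-1}\}$. On bounded subsets of $\mathbb C$ we have $|T|\le e^{C\ell}$. For bounded $\xi\ge0$,

$$
T(\xi)\gtrsim\exp(c\ell\sqrt\xi).\tag{6.2}
$$

The field $u=T(\xi(x))\,e'$ is divergence-free and satisfies

$$
\|u\|_\Omega\lesssim\ell^{-1},\qquad\|u\|_{\infty,r}\le e^{C\ell}.
$$

*Step 2: restriction to a line.* On $K$, the function $w=(u_h-u)\cdot e'$ is a polynomial of total degree at most $D=d(k+1)$. The set $\Omega\cap K$ contains an open truncated circular cone with vertex $x_*$. Choose a short vector $a$ such that $-a$ points along its axis, and set $W(z)=w(x_*+za)$. Then $a\cdot e>0$. Moreover, $x_*+za$ lies in the closed cone for $z\in[-1,0]$, and in $K$ for $z\in[-1,1]$.

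On a fixed convex body, Markov's inequality implies $\|w\|_{L^\infty}\lesssim D^d\|w\|_{L^2}$. Applying this to the cone and to $K$, and using (6.1), we obtain

$$
\sup_{[-1,0]}|W|\lesssim k^de^{C\ell-\Lambda},\qquad \sup_{[-1,1]}|W|\lesssim k^d(M+e^{C\ell}).
$$

Given $\eta\in(0,1)$, we can therefore choose $c_1$ and then $C_1$ so that

$$
\sup_{[-1,0]}|W|\le e^{-\Lambda/2},\qquad\sup_{[-1,1]}|W|\le e^{\eta\Lambda}.\tag{6.3}
$$

*Step 3: smallness propagates beyond the boundary.* Bernstein's lemma [27, Thm. 5.5.7] gives $|W(z)|\le e^{\eta\Lambda+2D|z|}$ for complex $|z|\le1/2$. Put $z_0=\eta\Lambda/D\le1/2$. Then $|W|\le e^{3\eta\Lambda}$ on the disc $|z|\le z_0$.

Slit this disc along $[-z_0,0]$. Seen from any point of $(0,z_0/2]$, the slit has harmonic measure at least an absolute constant $\omega>0$. The two-constants theorem [27, Thm. 4.3.7] and (6.3) yield

$$
|W(z)|\le\exp(-\omega\Lambda/2+3\eta\Lambda)\le1,\qquad 0<z\le z_0/2,
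$$

if we fix $\eta=\omega/6$.

*Step 4: conclusion.* For $z\in[z_0/4,z_0/2]$ we have $\xi(x_*+za)\simeq z_0\simeq\Lambda/k$. Let

$$
Y=(\Lambda^3/k)^{1/2}\simeq\ell\sqrt{z_0}.
$$

By (6.2) and Step 3,

$$
|u_h(x_*+za)|\ge ce^{cY}-1.\tag{6.4}
$$

On the other hand, $\sup_K|u_h|\lesssim k^dM$. Hence $Y\lesssim\log(Mk)$, which is the first claim.

In the flat case, replace the cone by a cylinder with axis $e$. Then (6.4) holds on all parallel lines through a fixed disc of $\Gamma$, and hence on a set of volume $\simeq z_0$. Consequently,

$$
\sqrt{z_0}\,(ce^{cY}-1)\lesssim\|u_h\|_K\lesssim M/\ell .
$$

This gives $Y(ce^{cY}-1)\lesssim M$, and so $Y\lesssim\log M$. ∎

**Corollary 6.2 (The sharp trade-off).** *Let $\varepsilon_*(k,M)$ be the infimum of the accuracies of all methods with stability constant $M$. In the flat case, there are $k_0,M_0,c_*>0$ such that*

$$
\log\frac1{\varepsilon_*(k,M)}\simeq\big(k\log^2M\big)^{1/3}\qquad\text{for }k\ge k_0,\quad M_0\le M\le e^{c_*k}.
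$$

*Without flatness, this holds when also $M\ge k$. For smaller $M$ it holds up to a factor $(\log k)^{2/3}$. In all cases, the method (3.7)–(3.8) attains the stated order.*

*Proof.* If $c_*$ is small and $k_0$ is large, the right-hand sides in Theorem 6.1 are smaller than $k$. The theorem then bounds $\log(1/\varepsilon_*)$ from above.

Conversely, use the extensions of Theorem 7.4(ii). For the data in (6.1), equation (3.7) gives $P_h=0$. Testing (3.8) with $u_h$ gives $a_h(u_h,u_h)\le\|u\|_\Omega^2$. By (4.1), the stability constant is at most $C_0e^{2A}$, where we may take $C_0\ge1$.

Take $M_0=C_0e^2$ and $A=\frac12\log(M/C_0)$, so that $A\simeq\log M$. For small $c_*$, the term $2A$ in Theorem 5.3 is at most half of $c(kA^2)^{1/3}$. For $k\ge k_0$, the prefactor is absorbed as well. ∎

Thus polynomial growth of the stability constant gains only logarithms over $\exp(-ck^{1/3})$. Geometric convergence in $k$ forces exponential growth.

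**Remark 6.3.** Suppose that $s_h$ vanishes on global polynomials of degree $k$, as the face-based and cell-wise stabilisations of [1] do. Insert the field of Step 1, with $\ell=k$, into (1.1). Since $\|u\|_\Omega\lesssim1$ and $\|u\|_K\gtrsim e^{ck}$, we obtain $\kappa\gtrsim e^{ck}$.

## 7. Stabilisation

It remains to construct operators that satisfy Assumptions 3.2 and 3.3.

### 7.1. A transversal field and a regularised distance

There are a polynomial vector field $\nu$ and $c_0>0$ such that

$$
x+\varrho(\nu(x)+c_0y)\in\Omega\quad\text{if}\quad x\notin\overline\Omega,\ \ \operatorname{dist}(x,\Omega)\le c_0\varrho,\ \ \varrho\le1,\ \ |y|\le1.\tag{7.1}
$$

This is a standard property of Lipschitz domains; compare [18]. To see it, call a vector $e$ *inward* at $x_0\in\Gamma$ if $z+\varrho e'\in\Omega$ for all $z\in\overline\Omega$ near $x_0$, all $e'$ near $e$ and all small $\varrho>0$. The inward vectors form a non-empty open convex cone, and each remains inward at nearby points.

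A partition of unity gives a continuous inward field on $\Gamma$. Compactness makes the neighbourhoods uniform, so a close polynomial approximation is also inward. Finally, take $z$ to be a point of $\Gamma$ nearest to $x$, write

$$
x+\varrho(\nu+c_0y)=z+\varrho\big(\nu+c_0y+(x-z)/\varrho\big),
$$

and rescale $\nu$ and $c_0$ to allow all $\varrho\le1$.

We use an analytic regularised distance of the kind introduced in [14]:

$$
\delta(x)=C_\delta\Big(\int_\Omega|x-x'|^{-d-1}\,dx'\Big)^{-1},\qquad x\notin\overline\Omega .
$$

The integral is $\lesssim1/\operatorname{dist}(x,\Omega)$, so we can choose $C_\delta$ such that $\delta\ge2\operatorname{dist}(\cdot,\Omega)/c_0$. Define

$$
U=\overline\Omega\cup\{\delta<1\}.
$$

The interior cone condition gives $\delta\simeq\operatorname{dist}(\cdot,\Omega)$ in $U\setminus\overline\Omega$. For $\lambda\ge1$, put $\varrho_\lambda=\tanh(\lambda\delta)$. In $U\setminus\overline\Omega$,

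$$
\delta/2\le\varrho_\lambda\le\min\{1,\lambda\delta\}.
$$

Let $x\in U\setminus\overline\Omega$, and let $c$ be small. On the complex ball $|z-x|\le c\delta(x)$, the integrand defining $\delta$ is holomorphic and changes by a factor $1+O(c)$. Also $|\tanh\zeta-\tanh\vartheta|\lesssim c\,\vartheta e^{-\vartheta}$ if $\vartheta>0$ and $|\zeta-\vartheta|\lesssim c\vartheta$. Hence $\delta$ and $\varrho_\lambda$ are holomorphic on that ball, and

$$
|\delta(z)-\delta(x)|\lesssim c\,\delta(x),\qquad|\varrho_\lambda(z)-\varrho_\lambda(x)|\lesssim c\,\varrho_\lambda(x),\tag{7.2}
$$

uniformly in $\lambda$.

### 7.2. The extension operators

Let $\varphi\in C_c^\infty(B(0,1))$ have integral one. A *kernel of order $m$* is a real function $\psi$ on $[1,\infty)$ with finite moments $\mu_j=\int_1^\infty\lambda^j|\psi|\,d\lambda$ for all $j\ge0$, and with

$$
\int_1^\infty\psi\,d\lambda=1,\qquad\int_1^\infty\lambda^j\psi\,d\lambda=0\quad\text{for }1\le j\le m.\tag{7.3}
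$$

By (7.1), the map

$$
R(x)=R_{\lambda,y}(x)=x+\varrho_\lambda(x)(\nu(x)+c_0y)
$$

sends $U\setminus\overline\Omega$ into $\Omega$. Set $Ew=w$ in $\Omega$, and

$$
Ew(x)=\int_1^\infty\!\!\int_{B(0,1)}G(DR(x))\,w(R(x))\,\varphi(y)\psi(\lambda)\,dy\,d\lambda\qquad\text{in }U\setminus\overline\Omega .\tag{7.4}
$$

Here $G=1$ for $E_p$, $G$ is the adjugate for $E_u$, and $G$ is the determinant for $E_g$. The Jacobian is

$$
DR=I+\tanh(\lambda\delta)\,D\nu+\lambda\operatorname{sech}^2(\lambda\delta)\,(\nu+c_0y)\otimes\nabla\delta .\tag{7.5}
$$

Minors are affine along rank-one directions, so $G(DR)$ is affine in the last term.

**Lemma 7.1 (Pointwise bounds).** *Let $x\in U\setminus\overline\Omega$ and $\delta=\delta(x)$. The constants below do not depend on $\psi$.*

*(i) There is $C_2\ge2$ such that, for $w\in L^1(\Omega)$,*

$$
|\partial^\alpha Ew(x)|\le C_\alpha\,\delta^{-|\alpha|}\int_1^\infty\lambda|\psi(\lambda)|\,\varrho_\lambda^{-d}\int_{\Omega\cap B(x,C_2\varrho_\lambda)}|w|\;d\lambda .
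$$

*(ii) If $\|w\|_{\infty,r}\le1$, then, with $C=C(r)$,*

$$
|\partial^\alpha Ew(x)|\le C^{|\alpha|+1}|\alpha|!\,\delta^{-|\alpha|}\mu_1 .
$$

*If in addition $\operatorname{dist}(x,\Omega)\le r/2$ and $1\le j\le m$, then*

$$
|\partial^\alpha(Ew-w)(x)|\le C^{|\alpha|+j+1}|\alpha|!\,\delta^{j-|\alpha|}\mu_{j+1}.\tag{7.6}
$$

*Proof.* (i) In the inner integral of (7.4), substitute $x'=R(x)$. Then

$$
y=\frac{x'-x}{c_0\varrho_\lambda(x)}-\frac{\nu(x)}{c_0},
$$

and $w(x')$ is integrated against $(c_0\varrho_\lambda)^{-d}G\varphi(y)$. This function is supported in $|x'-x|\le C_2\varrho_\lambda$. By (7.2) and Cauchy's estimates,

$$
|D^i\varrho_\lambda^{\pm1}|\lesssim\varrho_\lambda^{\pm1}\delta^{-i}.
$$

Since $\varrho_\lambda\ge\delta/2$, it follows that $|D_x^iy|\lesssim\delta^{-i}$ and $|D_x^iG|\lesssim\lambda\delta^{-i}$ on the support. Differentiating under the integral proves (i).

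(ii) Choose $c=c(r)$ so small that $|z-x|\le c\delta$ implies $|z-x|\le r/4$ and $|R(z)-R(x)|<r$, for all $\lambda$ and $y$. This is possible by (7.2). Then $Ew$ is holomorphic on this ball, with $|Ew|\lesssim\mu_1$. Cauchy's estimates give the first bound.

For the second bound, fix $z$ in the ball and $y$. By (7.5),

$$
G(DR(z))\,w(R(z))=F_0(\vartheta)+\lambda F_1(\vartheta),\qquad\vartheta=\lambda\delta(z).
$$

The functions $F_0$ and $F_1$ do not depend on $\lambda$, and $F_0(0)=w(z)$. Because $\operatorname{dist}(z,\Omega)\le3r/4$, they are holomorphic and bounded on a disc $|\vartheta|\le c'(r)$. They are also bounded at every point $\vartheta=\lambda\delta(z)$ with $\lambda\ge1$.

At such a point, each $F_i$ differs from its Taylor polynomial of degree $j-1$ at zero by at most $C(C|\vartheta|)^j$. For $|\vartheta|\le c'/2$, this is the usual remainder estimate. For larger $|\vartheta|$, bound the function and the polynomial separately.

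The two Taylor polynomials contribute a polynomial in $\lambda$ of degree at most $j$, with constant term $w(z)$. By (7.3), its integral against $\psi$ is $w(z)$. Hence

$$
|Ew(z)-w(z)|\le C(C\delta)^j\mu_{j+1},
$$

and Cauchy's estimates give (7.6). ∎

**Lemma 7.2 (Mapping properties).** *For a kernel of order $m\ge1$ and integers $0\le j\le m$,*

$$
\|Ew\|_{H^j(U)}\le C_j\,\mu_{j+1}\|w\|_{H^j(\Omega)},
$$

*with $C_j$ independent of $\psi$. Moreover, (3.5) holds.*

*Proof.* Let $\mathcal M$ be the Hardy–Littlewood maximal operator. Lemma 7.1(i) gives $|Ew|\lesssim\mu_1\mathcal M(1_\Omega w)$ in $U\setminus\overline\Omega$. This proves the case $j=0$.

Let $j\ge1$. By Stein's extension theorem [29, Ch. VI] and density, it suffices to bound $\|Ew\|_{H^j(U)}$ by $\mu_{j+1}\|w\|_{H^j(\mathbb R^d)}$ for $w\in C_c^\infty(\mathbb R^d)$. Put

$$
F=\sum_{i\le j}\mathcal M(|D^iw|).
$$

Fix $x\in U\setminus\overline\Omega$, and let $q$ be the averaged Taylor polynomial of $w$ of degree $j-1$ on $B(x,\delta)$ [8, Ch. 4]. Then $|D^iq(x)|\lesssim F(x)$ for all $i$, and

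$$
\varrho^{-d}\int_{B(x,\varrho)}|w-q|\lesssim\varrho^jF(x)\qquad\text{for }\varrho\ge\delta.\tag{7.7}
$$

To prove (7.7), let $q_i$ be the corresponding polynomial on $B_i=B(x,2^i\delta)$. The Bramble–Hilbert lemma bounds the mean of $|w-q_i|$ on $B_i$ by $C(2^i\delta)^jF(x)$. For $i<I$, it follows that

$$
\sup_{B_I}|q_{i+1}-q_i|\lesssim2^{(I-i)(j-1)}(2^i\delta)^jF(x).
$$

Summing over $i<I$ gives (7.7).

Write $Ew-q=E(w-q)+(Eq-q)$. Apply Lemma 7.1(i) and (7.7) to the first term, using $\varrho_\lambda\le\lambda\delta$. Apply (7.6), with $r=2\operatorname{diam}U$, to the second, using $\|q\|_{\infty,r}\lesssim F(x)$. We obtain

$$
|\partial^\alpha(Ew-q)(x)|\lesssim\mu_{j+1}\delta^{j-|\alpha|}F(x),\qquad|\alpha|\le j.\tag{7.8}
$$

In particular, $|\partial^\alpha Ew|\lesssim\mu_{j+1}F$ in $U\setminus\overline\Omega$.

Since $w$ is smooth, (7.8) also shows that $\partial^\alpha(Ew-w)=O(\delta^{j-|\alpha|})$. Hence $Ew-w$, which vanishes in $\Omega$, belongs to $W^{j,\infty}_{\rm loc}(U)$. The $L^2$-boundedness of $\mathcal M$ now gives the estimate.

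For smooth $v$, the Piola identity reads

$$
\operatorname{div}\big(\operatorname{adj}(DR)\,v\circ R\big)=\det(DR)\,(\operatorname{div}v)\circ R .
$$

Thus (3.5) holds on both sides of $\Gamma$. It holds in $U$ because $E_uv\in H^1(U)$. Smooth fields are dense in $H(\mathrm{div},\Omega)$, so the general case follows from the $L^2$ bounds. ∎

### 7.3. The optimal kernel

Let $1\le A\le k$, $N=(kA^2)^{1/3}$ and $b=A/N\le1$. Note that $b^{-2}=k/N$. Using principal branches, define on $\mathbb C\setminus[1,\infty)$

$$
\Psi(z)=\exp\!\big(1-(1-z)^{1/4}\big)\Big(\frac{1+b}{1+b(1-z)^{1/2}}\Big)^{2N},\qquad \psi(\lambda)=\frac{\operatorname{Im}\Psi(\lambda+i0)}{\pi\lambda}.\tag{7.9}
$$

The first factor generates Stein's kernel. The second lowers the high moments and costs at most a factor $e^{2A}$ in the low ones.

**Lemma 7.3.** *The kernel (7.9) has infinite order. It satisfies $\mu_j\le C_je^{2A}$ for every $j\ge0$, and*

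$$
\mu_{j+1}\le Ce^{2A}(k/N)^j\qquad\text{for }0\le j\le N,
$$

*with $C$ an absolute constant.*

*Proof.* We have $\Psi(0)=1$ and $\Psi(\bar z)=\overline{\Psi(z)}$. Since $\operatorname{Re}(1-z)^{1/2}\ge0$, the second factor is bounded by $(1+b)^{2N}\le e^{2A}$. The first factor decays faster than any power of $|z|$. Integrating $z^{j-1}\Psi(z)$ over a keyhole contour around $[1,\infty)$ gives (7.3) for all $j$.

On the cut, $(1-z)^{1/2}$ is purely imaginary. Therefore

$$
\lambda|\psi(\lambda)|\le e^{2A}\exp\!\big(-(\lambda-1)^{1/4}/\sqrt2\big)\big(1+b^2(\lambda-1)\big)^{-N}.\tag{7.10}
$$

Dropping the last factor gives the first moment bound. For the second, use

$$
\lambda^j\le b^{-2j}\big(1+b^2(\lambda-1)\big)^N,\qquad j\le N.\qquad∎
$$

**Theorem 7.4.** *The operators (7.4) have the following properties.*

*(i) For a fixed kernel of finite order $m\ge2$ supported in $[1,2]$, Assumption 3.2 holds with $\kappa=1$ and constants depending on the kernel. The stabilisation couples only cells at distance $O(h)$.*

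*(ii) For the kernel (7.9), Assumptions 3.2 and 3.3 hold with $\kappa=e^{2A}$ and $m=\infty$.*

*Proof.* A kernel as in (i) exists, since (7.3) determines a polynomial of degree $m$ on $[1,2]$. Assumption 3.2 follows from Lemma 7.2. The value $Ew(x)$ depends only on $w$ within distance $C\delta(x)$ of $x$, and $\delta\lesssim h$ in $\Omega_h\setminus\overline\Omega$.

For (ii), Lemmas 7.2 and 7.3 give Assumption 3.2. Let $\|w\|_{\infty,r}\le1$. By (7.6), all derivatives of $Ew-w$ tend to zero at $\Gamma$, so $Ew\in C^\infty(U)$.

Let $|\alpha|=j$. In $\overline\Omega$, Cauchy's estimates bound $\partial^\alpha Ew=\partial^\alpha w$. At exterior points with $\operatorname{dist}(x,\Omega)\le r/2$, combine them with (7.6). At the remaining points, and whenever $j=0$, use the first bound of Lemma 7.1(ii). In every case,

$$
|\partial^\alpha Ew|\le C^{j+1}j!\,\mu_{j+1}.
$$

Lemma 7.3 now gives (3.6). ∎

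## 8. Conclusions

The exponential growth of unfitted stability constants with the polynomial degree can be avoided. A stabilisation built from a commuting extension gives, on any Lipschitz domain, a conservative Darcy discretisation with the conditioning of a fitted method and optimal Sobolev rates in both $h$ and $k$. Uniform stability has an unavoidable cost for analytic solutions: the geometric rate drops to $\exp(-ck^{1/3})$. Between these extremes, stability and accuracy are related by $\log(1/\varepsilon)\simeq(k\log^2M)^{1/3}$, in the precise sense of Corollary 6.2. Efficient quadrature for the extension and the boundary lifting, and the size of the constants at moderate degrees, remain to be studied.
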